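\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\SL}{{\mathrm{SL}}}

\title{Best constants in uniform sublevel Radon-like inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best constant is determined in Gressman's uniform $L^p$--$L^q$ inequality for sublevel set and Radon-like operators weighted by the Phong-Stein rotational curvature. In every dimension and for all degrees, it equals the norm of the classical Radon transform times a root of a B\'ezout number. For the companion inequality, whose weight measures the curvature of cones, the weight is corrected and the best constant is found for all degrees up to a dimensional factor. In three dimensions the exact constant in that inequality is also obtained in terms of multiplicities; the family of circles is extremal.
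\end{abstract}

The subject of this paper is the size of the constant in inequalities of the form
\begin{equation}
\int_E w(x,y)\,|f(x)g(y)|\,dx\,dy \le C\,|\rho(E)|\,|\varphi(E)|^{\frac1{p'}}\,\|f\|_{q'}\|g\|_p,\qquad q=dp. \label{main}
\end{equation}
Here $x\in\R^d$, $y\in\R^n$, the phase $\rho(x,y)$ is real, and $\varphi(x,y)$ takes values in $\R^k$. Bars denote Lebesgue measure, with $|\varphi(E)|:=1$ if $k=0$. When $E=\{|\rho|\le\epsilon\}$, the left-hand side is a sublevel set operator of the kind studied by Carbery, Christ, and Wright \cite{ccw} and by Phong, Stein, and Sturm \cite{pss}. Gressman \cite{G} introduced differential invariants $w$ of $(\rho,\varphi)$ for which $C$ should depend only on the dimensions and the degrees. The two main theorems of \cite{G} concern the following cases. Regard
\[ \psi:=(\varphi,\rho),\qquad \Phi:=\partial_x\rho,\qquad \Psi:=(\psi,\Phi),\qquad \hat\Phi:=(0,\Phi) \]
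as column vectors, the last two of length $k+1+d$.

\emph{Codimension 1.} Here $d\ge2$, $k=n-d\ge0$, and $w$ is a power of the Phong-Stein rotational curvature:
\[ W^1:=\det[\hat\Phi,\partial_{y_1}\Psi,\dots,\partial_{y_n}\Psi],\qquad w:=|W^1|^{\frac1{d+1}},\qquad p:=\tfrac{d+1}d. \]

\emph{Codimension 2.} Here $d\ge3$, $k=n-d+1\ge0$, and
\begin{gather}
M_{ij}:=\det[\partial_{y_i}\partial_{y_j}\Psi,\hat\Phi,\partial_{y_1}\Psi,\dots,\partial_{y_n}\Psi], \label{Mdef}\\
W^2:=\det\begin{bmatrix}0&\partial_y\psi\\ (\partial_y\psi)^T&M\end{bmatrix},\qquad w:=|W^2|^{\frac1{d(d-1)}},\qquad p:=\tfrac{d-1}{d-2}. \notag
\end{gather}
In the October 2010 version of \cite{G}, the entries $\partial_{y_i}\partial_{y_j}\psi$ in \eqref{Mdef} are replaced by zeros. The appendix shows that \eqref{main} can fail for that weight, so the definition above is a necessary correction.

Fix positive integers $D_L,D_R,e_1,\dots,e_k$. Consider all polynomials $\rho$ of degree at most $D_L$ in $x$ and at most $D_R$ in $y$, and all polynomials $\varphi_j$ of degree at most $e_j$ in $y$. The \emph{best constant} is the least $C$ for which \eqref{main} holds for all such $\rho,\varphi$, all closed $E$, and all $f,g$. Let $\tau_j$ be half the area of the unit sphere $S^j$, and set
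\[ A_d:=\tau_{d-1}\,\tau_d^{-\frac{d-1}{d+1}}. \]

\begin{theorem}\label{t1}
In codimension 1, the best constant is exactly
\[ A_d\left(D_L^d\,D_R^d\,e_1\cdots e_k\right)^{\frac1{d+1}}. \]
\end{theorem}

\begin{theorem}\label{t2}
In codimension 2, suppose that $D:=\max\{D_R,e_1,\dots,e_k\}\ge2$. The best constant is bounded above and below by positive multiples, depending only on $d$ and $n$, of
\[ \left(D_L^{d-2}\,D_R^{d-1}\,e_1\cdots e_k\right)^{\frac1{d-1}}\left(\frac D{D_R}\right)^{\frac{d-2}{d(d-1)}}. \]
\end{theorem}

When $D=1$, the weight $W^2$ vanishes. The last factor in theorem \ref{t2} has no counterpart in theorem \ref{t1}. It appears because the level sets of $\varphi$ can break into many small, highly curved ovals.

\subsection{Applications to averages over hypersurfaces}

Consider the Radon-like operator
\[ Rg(x):=\int_{\rho(x,y)=0,\ w\neq 0}g(y)\,w(x,y)\,\chi_E(x,y)\,\frac{d\mathcal H^{n-1}(y)}{|\partial_y\rho(x,y)|}. \]
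Apply \eqref{main} to the part of a neighborhood of $E$ where $|\rho|\le\epsilon$, and divide by $2\epsilon$. The limiting argument in the appendix of \cite{G} then gives
\begin{equation} \|Rg\|_q\le C\,|\varphi(E)|^{\frac1{p'}}\|g\|_p \label{radon} \end{equation}
with the same $C$. Conversely, applying \eqref{radon} to $\rho-c$ and integrating over $c\in\rho(E)$ gives back \eqref{main}. Every constant found here is therefore also the best constant in \eqref{radon}.

For the classical Radon transform, the norm $A_d$ was conjectured by Baernstein and Loss \cite{bl} and computed in all dimensions by Drouot \cite{drouot} and Christ \cite{christ}; Christ also found all extremizers. Dann, Paouris, and Pivovarov \cite{dpp} proved related sharp inequalities for flat transforms by means of Busemann's random simplex inequality \cite{bus}.

For general phases, the upper bound in theorem \ref{t1} with an unspecified dimensional constant in place of $A_d$ is implicit in the proof in \cite{G}. It can also be derived from the later testing theorem \cite{Gtest}. The much more general weighted estimates of \cite{Gform} have constants bounded by an unspecified power of the complexity.

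One consequence of the results below concerns the mean $\mathcal A_rg(z)$ of $g$ over the circle in $\R^2$ with center $z$ and radius $r$. It is a sharp form of an $L^2$--$L^6$ estimate of Strichartz type \cite{str}:
\begin{equation}
\int_{\R^2}\int_0^\infty|\mathcal A_rg(z)|^6\,r^3\,dr\,dz\le\frac1{24\pi^2}\,\|g\|_2^6, \label{circles}
\end{equation}
with equality for $g(y)=(1+|y|^2)^{-1}$.

\subsection{Multiplicity conditions}

Polynomial structure enters the upper bounds only through counts of solutions. Let $\rho$ and $\varphi$ be smooth on an open set $U\subset\R^d\times\R^n$, and let $E\subset U$ be $\sigma$-compact. Say that $\rho$ has \emph{left multiplicity at most $N_L$} if, for all $y_1,\dots,y_d$ and $c_1,\dots,c_d$, there are at most $N_L$ points $x$ with
\[ (x,y_i)\in U,\quad \rho(x,y_i)=c_i\quad(1\le i\le d),\qquad \det[\Phi(x,y_1),\dots,\Phi(x,y_d)]\ne0. \]
For fixed $x$ and $c\in\R^{k+1}$, the set $\{y:(x,y)\in U,\ \psi(x,y)=c\}$ will be called a \emph{fiber}.

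\begin{theorem}\label{t3}
In codimension 1, suppose that $\rho$ has left multiplicity at most $N_L$. Suppose also that each fiber contains at most $N_R$ points at which $W^1\ne0$ and $\Phi$ lies on any given line through the origin. Then \eqref{main} holds with
\[ C=A_d\,(N_LN_R)^{\frac1{d+1}}. \]
For no pair of positive integers $N_L,N_R$ can this be lowered.
\end{theorem}

In codimension 2 with $d=3$, the fibers are curves. A \emph{convex arc} is a smoothly parametrized arc in a fiber along which
\begin{equation} \Phi=a(t)\,Q\,(1,t,\phi(t)),\qquad t\in I, \label{arc} \end{equation}
where $I$ is an interval, $a$ is smooth and nonvanishing, $Q$ is an invertible matrix, and $\phi$ is smooth and convex. For example, a nondegenerate conic with one point removed has this form.

\begin{theorem}\label{t4}
In codimension 2 with $d=3$, suppose that $\rho$ has left multiplicity at most $N_L$. Suppose also that the part of each fiber where $W^2\neq0$ is covered, up to finitely many points, by $N_R$ convex arcs. Then \eqref{main} holds with
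\[ C=\left(\frac{8\pi^4}3\right)^{\frac16}N_L^{\frac16}N_R^{\frac12}. \]
For no pair of positive integers $N_L,N_R$ can this be lowered.
\end{theorem}

Three natural questions are not settled here. The first is the exact value of the constant in theorem \ref{t2}. The second is whether spheres are extremal in an analogue of theorem \ref{t4} for $d\ge4$. The third is the exact constant in theorem \ref{t1} when the total degree of $\rho$ is prescribed instead of its two partial degrees; section \ref{ex1} determines it within a factor of $4$.

\subsection{Notation and outline}

The symbol $|v_1\cdots v_d|$ denotes the absolute value of the determinant of $d$ vectors, $\omega_d$ is the volume of the unit ball of $\R^d$, and $E_x:=\{y:(x,y)\in E\}$. Implied constants depend only on $d$ and $n$. B\'ezout's theorem is used in the form stating that $n$ real polynomial equations in $n$ unknowns have at most the product of their degrees as nondegenerate solutions.

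Section \ref{prelim} reduces \eqref{main} to a lower bound for a determinant functional. This reduction is the one used in \cite{G}, and it has its roots in work of Drury \cite{drury}, Christ \cite{christ84}, and Oberlin \cite{oberlin}. Section \ref{upper} proves the required lower bounds in sharp form, by arguments that replace the induction of \cite{G}. Section \ref{lower} constructs the extremal examples.

\section{Preliminaries}\label{prelim}

\subsection{Determinant functionals}

For nonnegative measures on $\R^d$ with finite first moments, set
\[ \D(\mu_1,\dots,\mu_d):=\int|\xi_1\cdots\xi_d|\,d\mu_1(\xi_1)\cdots d\mu_d(\xi_d),\qquad \D(\mu):=\D(\mu,\dots,\mu). \]
Two published results will be used.

The first is Busemann's inequality \cite{bus}, in the functional form due to Paouris and Pivovarov \cite{pp} (see also \cite[Section 4]{dpp}). If $h$ is integrable and $0\le h\le K$, then
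\begin{equation}
\left(\int h\right)^{d+1}\le\frac{(d+1)\,\omega_d^{d+1}}{2\,\omega_{d+1}^{d-1}}\,K\,\D(h\,d\xi). \label{busemann}
\end{equation}
Equality holds when $h$ is $K$ times the indicator of a centered ball.

The second concerns the zonoid $Z_\mu$, whose support function is $\zeta\mapsto\int|\zeta\cdot\xi|\,d\mu(\xi)$. The mixed volume of $Z_{\mu_1},\dots,Z_{\mu_d}$ equals $\frac{2^d}{d!}\D(\mu_1,\dots,\mu_d)$, and the Aleksandrov-Fenchel inequality gives $\D(\mu_1,\dots,\mu_d)^d\ge\prod_i\D(\mu_i)$; see \cite[Chapters 5 and 7]{sch}. By multilinearity,
\begin{equation}
\mu\ge\int\mu_c\,dc\quad\Longrightarrow\quad \D(\mu)^{\frac1d}\ge\int\D(\mu_c)^{\frac1d}\,dc, \label{super}
\end{equation}
and the same holds for finite sums.

\begin{lemma}\label{john}
One has $\inf_{Q\in\SL(d,\R)}\int|Q\xi|\,d\mu(\xi)\lesssim\D(\mu)^{1/d}$.
\end{lemma}
\begin{proof}
If $Z_\mu$ has volume zero, then $\mu$ is carried by a hyperplane through the origin and the infimum is zero. Otherwise, John's theorem gives $Q\in\SL(d,\R)$ and $r>0$ such that $QZ_\mu$ contains the centered ball of radius $r$ and lies in the centered ball of radius $\sqrt d\,r$. Then
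\[ \int|Q\xi|\,d\mu\le\sum_{i}\int|(Q\xi)_i|\,d\mu\le d^{\frac32}r,\qquad \omega_dr^d\le|Z_\mu|=\tfrac{2^d}{d!}\D(\mu). \qedhere \]
\end{proof}

\subsection{Transformation laws}

\begin{lemma}\label{laws}
Suppose that $(\rho,\varphi)(x,y)=(\rho_0,\varphi_0)(P_L(x),P_R(y))$, where $P_L$ and $P_R$ are smooth maps into $\R^d$ and $\R^n$ with Jacobian determinants $J_L$ and $J_R$. If $w_0$ is the weight of $(\rho_0,\varphi_0)$, then in either codimension
\begin{equation} w(x,y)=|J_L(x)|^{\frac1q}\,|J_R(y)|^{\frac1{p'}}\,w_0(P_L(x),P_R(y)). \label{law} \end{equation}
In codimension 2, fix $x$ and a point $y$ where $W^2\ne0$. Near $y$, let $(c,t)$ be coordinates with $c=\psi$ and $t\in\R^{d-2}$, and write $dy=j\,dc\,dt$. Then
\begin{equation}
|W^2|\,j^d=\left|\det\Big(\det[\partial_{t_a}\partial_{t_b}\Phi,\Phi,\partial_{t_1}\Phi,\dots,\partial_{t_{d-2}}\Phi]\Big)_{a,b}\right|. \label{normal}
\end{equation}
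\end{lemma}
\begin{proof}
The substitution in $x$ multiplies $\Phi$ by a matrix that is independent of $y$ and has determinant $J_L$. Hence it multiplies $W^1$ and each $M_{ij}$ by $J_L$. Since $W^2$ is homogeneous of degree $n-k-1=d-2$ in $M$, it is multiplied by $J_L^{d-2}$.

Now let $B$ be the derivative of $P_R$. The substitution in $y$ multiplies $W^1$ by $J_R$ and sends $\partial_y\psi$ to $(\partial_y\psi)B$. The terms of $\partial_{y_i}\partial_{y_j}\Psi$ that involve second derivatives of $P_R$ are combinations of first derivatives of $\Psi$ before the substitution, so they drop out of \eqref{Mdef}. Thus $M$ becomes $J_RB^TMB$, and $W^2$ is multiplied by $J_R^d$. This proves \eqref{law}.

Where $W^2\neq0$, the matrix $\partial_y\psi$ has full rank, so the coordinates $(c,t)$ exist. In these coordinates the bordered determinant is, up to sign, the determinant of the $t$-block of $M$. Expanding the entries of that block along the rows of $\psi$ gives \eqref{normal}.
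\end{proof}

\subsection{The change-of-variables argument}

In proving \eqref{main} one may assume, by monotone convergence, that $E$ is compact and that $g$ is bounded and nonnegative. Put
\[ Tg(x):=\int_{E_x}w(x,y)g(y)\,dy,\qquad V:=|\rho(E)|\,|\varphi(E)|, \]
so that $|\psi(x,E_x)|\le V$ for every $x$. Let $\mu_x$ be the image of the measure $g(y)^p\chi_{E_x}(y)\,dy$ under $y\mapsto\Phi(x,y)$.

\begin{lemma}\label{reduce}
Suppose that $\rho$ has left multiplicity at most $N_L$ and that
\begin{equation} Tg(x)\le B\,V^{\frac1{p'}}\,\D(\mu_x)^{\frac1q}\quad\text{for every }x. \label{pointwise} \end{equation}
Then \eqref{main} holds with $C=BN_L^{1/q}$.
\end{lemma}
\begin{proof}
Fix $y_1,\dots,y_d$. The change-of-variables formula for $x\mapsto(\rho(x,y_i))_{i=1}^d$ gives
\[ \int|\Phi(x,y_1)\cdots\Phi(x,y_d)|\prod_i\chi_E(x,y_i)\,dx\le N_L|\rho(E)|^d. \]
Multiplying by $\prod_ig(y_i)^p$ and integrating gives $\int\D(\mu_x)\,dx\le N_L|\rho(E)|^d\|g\|_p^q$. Hence
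\[ \|Tg\|_q\le BN_L^{\frac1q}V^{\frac1{p'}}|\rho(E)|^{\frac1p}\|g\|_p, \]
and H\"older's inequality finishes the proof.
\end{proof}

For a polynomial phase, B\'ezout's theorem allows $N_L=D_L^d$.

\section{Sharp geometric integral inequalities}\label{upper}

Throughout this section $x$ is fixed, and the aim is \eqref{pointwise}.

\subsection{Codimension 1}

\begin{proof}[Proof of the upper bounds in theorems \ref{t1} and \ref{t3}]
At points of $E_x$ where $W^1\ne0$, let $r(y):=(g(y)^p/|W^1|)^{1/(d+1)}$. Define
\[ S:=\{(\lambda,y):y\in E_x,\ W^1\ne0,\ 0<|\lambda|\le r(y)\}. \]
The map $(\lambda,y)\mapsto(\psi,\lambda\Phi)$ has Jacobian $|\lambda|^{d-1}|W^1|$. It is at most $N_R$-to-one on $S$, since $\Phi\ne0$ there and so $y$ and $\lambda\Phi$ determine $\lambda$. Therefore the image of the measure $\chi_S|\lambda|^{d-1}|W^1|\,d\lambda\,dy$ under $\xi=\lambda\Phi$ has the density
\[ h(\xi)=\int_{\psi(x,E_x)}\#\{(\lambda,y)\in S:\psi=c,\ \lambda\Phi=\xi\}\,dc\le N_RV. \]
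Carrying out the integrations in $\lambda$ gives
\[ \int h=\frac2d\int|W^1|\,r^d\,dy=\frac2d\,Tg(x),\qquad \D(h\,d\xi)\le\left(\frac2{d+1}\right)^d\D(\mu_x). \]
Insert these into \eqref{busemann}, and recall that $\tau_{d-1}=d\omega_d/2$. The result is
\[ Tg(x)^{d+1}\le\frac{\tau_{d-1}^{d+1}}{\tau_d^{d-1}}\,N_RV\,\D(\mu_x). \]
Since $p'=q=d+1$, this is \eqref{pointwise} with $B=A_dN_R^{1/(d+1)}$. Lemma \ref{reduce} now gives the bound in theorem \ref{t3}.

Suppose that the data are polynomial. A line through the origin is the common kernel of $d-1$ linear functionals $\ell_i$. The points counted by $N_R$ solve the $n$ equations
\begin{equation} \psi(x,y)=c,\qquad \ell_i(\Phi(x,y))=0\quad(1\le i\le d-1). \label{system} \end{equation}
Complete the $\ell_i$ to linear coordinates on $\R^d$ and expand $W^1$ along its first column. This shows that, at these points, $W^1$ is a nonzero multiple of the Jacobian of \eqref{system}. By B\'ezout's theorem one may take $N_R=D_R^de_1\cdots e_k$, which gives the bound in theorem \ref{t1}.
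\end{proof}

\subsection{Codimension 2}

Let $m:=d-2$ and $\Delta:=D_R^{d-1}e_1\cdots e_k$. The next lemma adapts the classical estimate of affine surface area by area and total curvature.

\begin{lemma}\label{cone}
In the setting of theorem \ref{t2}, every $Q\in\SL(d,\R)$ satisfies
\[ \int_{E_x\cap\{W^2\ne0\}}\frac{|W^2|^{1/d}}{|Q\Phi|^m}\,dy\le\tau_m\binom{n+1}m^{\frac1d}\Delta\left(\frac D{D_R}\right)^{\frac md}V. \]
\end{lemma}
\begin{proof}
Replacing $\Phi$ by $Q\Phi$ changes neither $W^2$ nor the degrees in $y$, so let $Q$ be the identity. Let $\Sigma_c$ be the part of the fiber $\psi=c$ where $W^2\ne0$. On $\Sigma_c$, the map $\theta:=\Phi/|\Phi|$ is an immersion into $S^{d-1}$, by \eqref{normal}. Denote its area element by $dA=\alpha\,dt$, its unit normal in the sphere by $\nu$, and its Gauss-Kronecker curvature by $\kappa$.

Up to a common sign, the inner determinants in \eqref{normal} equal $|\Phi|^d\alpha\;\nu\cdot\partial_{t_a}\partial_{t_b}\theta$. Hence $|W^2|j^d=|\Phi|^{dm}\alpha^d|\kappa|$, which means that
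\[ |W^2|^{\frac1d}|\Phi|^{-m}\,dy=|\kappa|^{\frac1d}\,dA\,dc. \]
By H\"older's inequality and an integration over $c\in\psi(x,E_x)$, it suffices to prove
\begin{equation}
\int_{\Sigma_c}dA\le\tau_m\Delta,\qquad \int_{\Sigma_c}|\kappa|\,dA\le\tau_m\binom{n+1}m\Delta\left(\frac D{D_R}\right)^m. \label{two}
\end{equation}
These two integrals are the areas, counted with multiplicity, of the immersions $[\theta]$ and $[\nu]$ of $\Sigma_c$ into $\mathbb{RP}^{d-1}$. By Crofton's formula \cite{san}, each area is $\tau_m$ times the mean number of intersections with a random projective line. By Sard's theorem, almost every line meets both immersions transversally.

A transverse intersection of a line with $[\theta]$ is a nondegenerate solution of $\psi=c$ together with $m$ linear equations in $\Phi$. There are at most $\Delta$ of these, which proves the first bound in \eqref{two}.

For the second bound, take a line spanned by $\zeta_0,\zeta_1$ that is transverse to $[\nu]$. Choose $\zeta_1$ so that $[\zeta_1]$ is not in the image of $[\nu]$, and put $u_s:=(\zeta_0+s\zeta_1)\cdot\Phi$. An intersection point determines $s\in\R$ and $\eta\in\R^{k+1}$ such that
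\begin{equation} \psi=c,\qquad u_s=0,\qquad \partial_yu_s=\eta\cdot\partial_y\psi. \label{lagrange} \end{equation}
This solution $(y,s,\eta)$ is nondegenerate. To see this, pass to the coordinates $(c,t)$, in which the last equations read $\partial_tu_s=0$ and $\partial_cu_s=\eta$. The Jacobian of the system is then $\pm(\zeta_1\cdot\Phi)\det\partial_t^2u_s$. The second factor is nonzero because $\kappa\ne0$. The first is nonzero by transversality, because the tangent hyperplane of $[\nu]$ is $\Phi^\perp$.

Now use the bihomogeneous B\'ezout theorem \cite{ms}. It states that $n+n'$ equations of bidegrees $(a_i,b_i)$ on $\mathbb C^n\times\mathbb C^{n'}$ have at most as many isolated solutions as the coefficient of $X^nY^{n'}$ in $\prod_i(a_iX+b_iY)$. In the variables $y$ and $(s,\eta)\in\mathbb C^{k+2}$, the equations $\psi=c$ have bidegrees at most $(e_j,0)$ and $(D_R,0)$. The other $n+1$ equations in \eqref{lagrange} have bidegrees at most $(D,1)$. The relevant coefficient is
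\[ D_R\,e_1\cdots e_k\binom{n+1}{k+2}D^m=\binom{n+1}m\Delta\left(\frac D{D_R}\right)^m, \]
and \eqref{two} follows.
\end{proof}

\begin{proof}[Proof of the upper bound in theorem \ref{t2}]
Here $p'=d-1$ and $p'/p=m$. For every $Q\in\SL(d,\R)$, H\"older's inequality gives
\[ Tg(x)\le\left(\int|Q\xi|\,d\mu_x\right)^{\frac1p}\left(\int_{E_x\cap\{W^2\ne0\}}\frac{|W^2|^{1/d}}{|Q\Phi|^m}\,dy\right)^{\frac1{p'}}. \]
By lemmas \ref{john} and \ref{cone}, \eqref{pointwise} holds with $B\lesssim(\Delta(D/D_R)^{m/d})^{1/(d-1)}$. Now apply lemma \ref{reduce} with $N_L^{1/q}=D_L^{(d-2)/(d-1)}$.
\end{proof}

\subsection{Codimension 2 in three dimensions}

The role of \eqref{busemann} is now played by the following isoperimetric inequality. Its proof writes the determinant as an iterated integral and compares with the model case by Jensen's inequality. This idea is borrowed from Berger and Kazdan \cite{bk}, who used it for Jacobi fields.

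\begin{lemma}\label{arcs}
If $\Phi(t)$ has the form \eqref{arc} and $h\ge0$, then
\[ \left(\int_Ih^{\frac12}\,|\Phi\ \Phi'\ \Phi''|^{\frac16}\,dt\right)^6\le\frac{8\pi^4}3\int_{I^3}|\Phi(t_1)\,\Phi(t_2)\,\Phi(t_3)|\prod_{i=1}^3h(t_i)\,dt_i. \]
\end{lemma}
\begin{proof}
Both sides scale by $|\det Q|$, and $|a|$ can be absorbed into $h$, so assume that $\Phi=(1,t,\phi(t))$. By approximation, assume also that $I$ is compact and that $h$ and $\phi''$ are continuous and positive. Rescale $h$ so that $\int_Ih^{1/2}(\phi'')^{1/6}=\pi$. The goal is to show that the triple integral, call it $J$, is at least $3\pi^2/8$.

Reparametrize the interior of $I$ by $s\in\R$ so that $h^{1/2}(\phi'')^{1/6}\,dt=ds/(1+s^2)$. Put
\[ r_3:=h(t(s))\,t'(s),\qquad r_2:=t'(s),\qquad r_1:=\phi''(t(s))\,t'(s),\qquad r(s):=(1+s^2)^{-2}. \]
These functions satisfy
\begin{equation} (r_3/r)^3\,r_2^2\,r_1=1. \label{constraint} \end{equation}
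For $t_1<t_2<t_3$, the determinant equals $\int_{t_1}^{t_2}\int_{t_2}^{t_3}(\phi'(v)-\phi'(u))\,dv\,du$. Consequently
\[ J=6\int_\Omega r_3(s_1)\,r_3(s_2)\,r_3(s_3)\;r_2(a_1)\,r_2(a_2)\;r_1(b), \]
where $\Omega\subset\R^6$ is defined by $s_1<a_1<s_2<a_2<s_3$ and $a_1<b<a_2$.

Let $P$ be the probability measure on $\Omega$ with density proportional to $r(s_1)r(s_2)r(s_3)$. Let $\nu_3$ be the sum of the marginal densities of the $s_i$, let $\nu_2$ be the sum of those of the $a_i$, and let $\nu_1$ be the marginal density of $b$. The claim is that
\begin{equation}
\int_\Omega r(s_1)r(s_2)r(s_3)=\frac{\pi^2}{16},\qquad \nu_j=j\gamma\quad(j=1,2,3),\qquad \gamma(s):=\frac1{\pi(1+s^2)}. \label{claim}
\end{equation}
Assume this for the moment. The logarithms of the $r_j$ and of $r$ are $O(\log(2+s^2))$, so they are integrable against $\gamma$. Jensen's inequality for $P$ and \eqref{constraint} then give
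\[ J\ge\frac{6\pi^2}{16}\exp\int\left(3\log\frac{r_3}r+2\log r_2+\log r_1\right)\gamma\,ds=\frac{3\pi^2}8, \]
as required. It remains to verify \eqref{claim}.

\emph{The density $\nu_3$.} Integrating out $a_1,a_2,b$ leaves a multiple of $\prod_{i<j}|s_i-s_j|\prod_ir(s_i)\,ds_i$. With $s_i=\tan\vartheta_i$, this measure is $\prod_{i<j}|\sin(\vartheta_i-\vartheta_j)|\prod_id\vartheta_i$. It is invariant under simultaneous translation of the $\vartheta_i$ modulo $\pi$, so $\nu_3=3\gamma$.

\emph{The density $\nu_1$.} Write $b=\tan\vartheta$, and define
\[ F_\pm(b):=\int\big(\pm(s-b)\big)_+r(s)\,ds,\qquad G_-(b):=\int_{-\infty}^bF_-r,\qquad G_+(b):=\int_b^\infty F_+r. \]
Split $\Omega$ according to whether $s_2<b$ or $s_2>b$. The integral of $r(s_1)r(s_2)r(s_3)$ over all variables except $b$ is then $G_-F_++G_+F_-$. Direct integration gives
\[ F_\pm=\tfrac12\left(1\mp b\,(\tfrac\pi2\mp\vartheta)\right),\qquad G_\pm=\tfrac18\left((\tfrac\pi2\mp\vartheta)(3-2\cos^2\vartheta)\mp3\sin\vartheta\cos\vartheta\right). \]
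Therefore $G_-F_++G_+F_-=\frac\pi{16}\cos^2\vartheta=\frac{\pi^2}{16}\gamma(b)$. This proves both the first identity in \eqref{claim} and $\nu_1=\gamma$.

\emph{The density $\nu_2$.} Let $v\in C_c^\infty(\R)$. The flow of $v$, applied to all six variables, preserves $\Omega$. Change variables by this flow in $\int_\Omega r(s_1)r(s_2)r(s_3)$ and differentiate at time zero. This gives
\[ \int v'\,(\nu_1+\nu_2+\nu_3)+\int v\,(\log r)'\,\nu_3=0. \]
Since $(\log r)'\nu_3=6\gamma'$, the integrable function $\nu_1+\nu_2+\nu_3-6\gamma$ is constant, and hence zero. Thus $\nu_2=2\gamma$.
\end{proof}

\begin{proof}[Proof of the upper bound in theorem \ref{t4}]
Here $p=2$ and $q=6$. On the set where $W^2\ne0$, write $dy=d\sigma_c\,dc$ by the coarea formula. Let $\mu_c$ be the image of $g^2\chi_{E_x}\sigma_c$ under $\Phi$. Split the support of $\sigma_c$ into disjoint pieces, one in each of the $N_R$ arcs, and let $\mu_c=\sum_i\mu_{c,i}$ be the corresponding decomposition.

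On each piece $d\sigma_c=j\,dt$, and \eqref{normal} reads $|W^2|j^3=|\Phi\ \Phi'\ \Phi''|$. Apply lemma \ref{arcs} with $h=g^2\chi_{E_x}j$ on the piece and $h=0$ elsewhere. Cauchy-Schwarz and \eqref{super} then give
\[ \int_{E_x}wg\,d\sigma_c\le\left(\frac{8\pi^4}3\right)^{\frac16}\sum_i\D(\mu_{c,i})^{\frac16}\le\left(\frac{8\pi^4}3\right)^{\frac16}N_R^{\frac12}\,\D(\mu_c)^{\frac16}. \]
Integrate over $c\in\psi(x,E_x)$, and use Cauchy-Schwarz and \eqref{super} once more. This yields \eqref{pointwise} with $B=(8\pi^4/3)^{1/6}N_R^{1/2}$, and lemma \ref{reduce} completes the proof.
\end{proof}

\section{Extremal examples}\label{lower}

Call the left-hand side of \eqref{main}, divided by the factor multiplying $C$, the \emph{ratio} of the data $(\rho,\varphi,E,f,g)$. Every example below is a covering of a model $(\rho_0,\varphi_0,E_0,f_0,g_0)$ in variables $(u,v)\in\R^d\times\R^n$.

Suppose that $E_0\subset X_0\times Y_0$. Suppose also that $P_L:X\to X_0$ and $P_R:Y\to Y_0$ are smooth, and that almost every point has exactly $a$ and $b$ preimages, respectively. Define $\rho$ and $\varphi$ as in lemma \ref{laws}, let $E\subset X\times Y$ be the preimage of $E_0$, and set
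\[ f:=\chi_X\,|J_L|^{\frac1{q'}}f_0\circ P_L,\qquad g:=\chi_Y\,|J_R|^{\frac1p}\,g_0\circ P_R. \]
By \eqref{law}, the left-hand side of \eqref{main} is multiplied by $ab$. The two norms are multiplied by $a^{1/q'}$ and $b^{1/p}$, and the sets $\rho(E)$ and $\varphi(E)$ do not grow. Therefore
\begin{equation} \text{ratio of the covering}\ \ge\ a^{\frac1q}\,b^{\frac1{p'}}\cdot\text{ratio of the model}. \label{cover} \end{equation}

Two kinds of coverings are used.
\begin{itemize}
\item A \emph{Chebyshev covering} has $X=[-1,1]^d$, $X_0=[-L,L]^d$, and $P_L(x)=(L\,T_{a_i}(x_i))_i$, where $T_j$ is the Chebyshev polynomial of degree $j$. Then $a=\prod a_i$. The map $P_R$ is defined in the same way, with degrees $b_i$.
\item A \emph{trivial covering} has $P_L(x)=(\tan x_i)_i$ on a union of $a$ disjoint open cubes, each mapped diffeomorphically onto $\R^d$, and likewise for $P_R$. It multiplies the two multiplicities in theorems \ref{t3} and \ref{t4} by $a$ and $b$.
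\end{itemize}
Below, $u'$ and $v'$ denote the first $d-1$ coordinates of $u$ and $v$.

\subsection{Codimension 1}\label{ex1}

Take $\rho_0=u_d+v_d+u'\cdot v'$ and $\varphi_0=(v_{d+1},\dots,v_n)$. Then $w_0=1$ and $N_L=N_R=1$. For $u\in\R^d$, put $F(u):=(1+|u|^2)^{-d/2}$. The formula $\int_{\R^j}(c^2+|z|^2)^{-(j+1)/2}dz=\tau_j/c$ gives
\[ \int_{\R^d}F^p=\tau_d,\qquad \int_{\R^{d-1}}F(v',-u_d-u'\cdot v')\,dv'=\tau_{d-1}(1+|u|^2)^{-\frac12}. \]
Let $E_0$ be the part of $[-L,L]^{d+n}$ where $|\rho_0|\le\epsilon$. Let $f_0$ and $g_0$ be the restrictions of $F(u)$ and $F(v_1,\dots,v_d)$ to the corresponding cubes. The last $k$ variables contribute the same factor $(2L)^k$ to both sides of \eqref{main}. Let $L\to\infty$ and then $\epsilon\to0$. By monotone convergence and Fatou's lemma, the limit inferior of the ratio is at least
\[ \tau_{d-1}\,\tau_d\,\tau_d^{-\frac2p}=A_d. \]

Trivial coverings and \eqref{cover} now show that theorem \ref{t3} is sharp. For theorem \ref{t1}, use the Chebyshev covering with $a_i=D_L$ and $b_i=D_R$ for $i\le d$, and $b_{d+j}=e_j$. It has the prescribed degrees, and $ab=D_L^dD_R^de_1\cdots e_k$. This completes the proofs of both theorems.

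If instead $\rho$ has total degree at most $D_0\ge2$, the best constant $C$ satisfies
\[ D_0^2\left\lfloor\frac{D_0^2}4\right\rfloor^{d-1}\le\frac{(C/A_d)^{d+1}}{e_1\cdots e_k}\le D_0^2(D_0-1)^{2d-2}. \]
The upper bound follows from theorem \ref{t3}, because $\rho(x,y_i)-\rho(x,y_1)$ has degree at most $D_0-1$ in $x$, and $\Phi$ has degree at most $D_0-1$ in $y$. For the lower bound, take $a_d=b_d=D_0$, and take $a_i=\lceil D_0/2\rceil$ and $b_i=\lfloor D_0/2\rfloor$ for $i<d$. The resulting bounds on $C$ differ by a factor less than $4$, and they coincide when $D_0=2$.

\subsection{Codimension 2}

In both models below, $\partial_u\rho_0=(v',1)$. Expanding \eqref{Mdef} shows that $|W^2|$ is the absolute value of the bordered Hessian determinant
\[ \det\begin{bmatrix}0&\partial_{v'}\Gamma\\ (\partial_{v'}\Gamma)^T&\partial_{v'}^2\Gamma\end{bmatrix}, \]
where $\Gamma$ is the one component of $(\varphi_0,\rho_0)$ that is not affine in $v$.

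\begin{proof}[Proof of the lower bound in theorem \ref{t2}]
Take $L=1$, $E_0=[-1,1]^{d+n}$, $f_0=g_0=1$ on the cubes, and $a_i=D_L$ for all $i$.

Suppose first that $D<2D_R$, which forces $D_R\ge2$. Use the model
\begin{equation} \rho_0=u_d+u'\cdot v'+|v'|^2,\qquad \varphi_0=(v_d,\dots,v_n). \label{spheres} \end{equation}
Here $|W^2|=2^{d-2}|u'+2v'|^2$, so the ratio is $\gtrsim1$. Choose $b_i=\lfloor D_R/2\rfloor$ for $i<d$, and $b_{d-1+j}=e_j$. By \eqref{cover}, $C^{d-1}\gtrsim D_L^{d-2}\Delta$, as required.

Otherwise one may assume that $D=e_1\ge2D_R$. Put $e:=\lfloor e_1/D_R\rfloor\ge2$, and use the model
\[ \rho_0=u_d+v_d+u'\cdot v',\qquad \varphi_0=\Big(\sum_{i<d}T_e(v_i),\ v_{d+1},\dots,v_n\Big). \]
In this case
\[ |W^2|=\Big|\sum_{i<d}T_e'(v_i)^2\prod_{l<d,\ l\ne i}T_e''(v_l)\Big|. \]
Let $H$ be the set of $s$ with $|s|\le\sqrt3/2$ and $-0.99\le T_e(s)\le-0.9$. Since $T_e(\cos\vartheta)=\cos e\vartheta$, the measure of $H$ is bounded below uniformly in $e\geq2$, and $0.1e\le|T_e'|\le0.9e$ on $H$. The equation $(1-s^2)T_e''=sT_e'-e^2T_e$ then gives $T_e''\ge0.4e^2$ on $H$. Thus $|W^2|\gtrsim e^{2(d-1)}$ whenever $v'\in H^{d-1}$, and the ratio is $\gtrsim e^{2/d}$.

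Choose $b_i=D_R$ for $i\le d$, and $b_{d-1+j}=e_j$ for $j\ge2$. The first component of $\varphi$ then has degree $eD_R\le e_1$. By \eqref{cover},
\[ C^{d-1}\gtrsim D_L^{d-2}\,D_R^d\,e_2\cdots e_k\left(\frac{e_1}{D_R}\right)^{\frac{2(d-1)}d}=D_L^{d-2}\,\Delta\left(\frac D{D_R}\right)^{\frac{d-2}d}. \qedhere \]
\end{proof}

\begin{proof}[Proof of \eqref{circles} and of sharpness in theorem \ref{t4}]
Use \eqref{spheres} with $d=3$. It is enough to treat $k=0$, since the remaining variables can be confined to a unit cube. The phase is linear in $u$, and its fibers are circles, points, or empty, so $N_L=N_R=1$.

Write $u'=-2z$ and $u_3=|z|^2-r^2$. Then $du=8r\,dz\,dr$ and $Rg(u)=\pi(8r^2)^{1/6}\mathcal A_rg(z)$, so
\[ \|Rg\|_6^6=64\pi^6\iint|\mathcal A_rg(z)|^6\,r^3\,dr\,dz. \]
The upper bound in theorem \ref{t4}, in the form \eqref{radon}, is therefore exactly \eqref{circles}.

Now let $g(v)=(1+|v|^2)^{-1}$. Then $\|g\|_2^6=\pi^3$ and
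\[ \mathcal A_rg(z)=\left((1+|z|^2-r^2)^2+4r^2\right)^{-\frac12}. \]
Substituting $1+|z|^2-r^2=2rs$ turns the left-hand side of \eqref{circles} into
\[ \frac\pi{32}\int_\R\int_{\sqrt{1+s^2}-s}^\infty\frac{dr}{r^2}\,\frac{ds}{(1+s^2)^3}=\frac\pi{32}\int_\R\frac{\sqrt{1+s^2}+s}{(1+s^2)^3}\,ds=\frac\pi{24}. \]
Thus equality holds in \eqref{circles}, and the constant in theorem \ref{t4} is sharp when $N_L=N_R=1$. Trivial coverings and \eqref{cover} give the general case.
\end{proof}

\section{Appendix}

This appendix shows that the entries $\partial_{y_i}\partial_{y_j}\psi$ cannot be omitted from \eqref{Mdef}. Take $d=3$, $n=2$, $k=0$, and
\[ \rho(x,y)=x_1+x_2y_1+x_3(y_2-y_1^2). \]
With the definition \eqref{Mdef}, one has $\partial_{y_1}^2\Psi=-2\,\partial_{y_2}\Psi$, and so $W^2=0$. If the second derivatives of $\rho$ are replaced by zeros, the only nonzero entry of $M$ is $M_{11}=\pm2x_3$, and $|W^2|=2|x_3|^3$.

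Let $f$ and $g$ be the indicators of
\[ \{|x_1|,|x_2|\le\delta,\ 1\le x_3\le2\}\qquad\text{and}\qquad\{|y_1|\le1,\ |y_2-y_1^2|\le\delta\}, \]
and let $E$ be the product of these sets. With the second weight, the left-hand side of \eqref{main} is comparable to $\delta^3$. On the other hand,
\[ |\rho(E)|\,\|f\|_{6/5}\,\|g\|_2\lesssim\delta\cdot\delta^{5/3}\cdot\delta^{1/2}=\delta^{19/6}. \]
Letting $\delta\to0$ shows that no finite constant is possible for that weight.

\begin{thebibliography}{99}
\bibitem{bl} A. Baernstein II and M. Loss, \emph{Some conjectures about $L^p$ norms of $k$-plane transforms}, Rend. Sem. Mat. Fis. Milano 67 (1997), 9--26.
\bibitem{bk} M. Berger and J. L. Kazdan, \emph{A Sturm-Liouville inequality with applications to an isoperimetric inequality for volume in terms of injectivity radius, and to Wiedersehen manifolds}, General Inequalities 2, Birkh\"auser, 1980.
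\bibitem{bus} H. Busemann, \emph{Volume in terms of concurrent cross-sections}, Pacific J. Math. 3 (1953), 1--12.
\bibitem{ccw} A. Carbery, M. Christ, and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999), 981--1015.
\bibitem{christ84} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. 33 (1984), 891--910.
\bibitem{christ} M. Christ, \emph{Extremizers of a Radon transform inequality}, arXiv:1106.0719.
\bibitem{dpp} S. Dann, G. Paouris, and P. Pivovarov, \emph{Bounding marginal densities via affine isoperimetry}, arXiv:1501.02048.
\bibitem{drouot} A. Drouot, \emph{Best constant and value of extremizers for a $k$-plane transform inequality}, arXiv:1111.5061.
\bibitem{drury} S. W. Drury, \emph{$L^p$ estimates for the X-ray transform}, Illinois J. Math. 27 (1983), 125--129.
\bibitem{G} P. T. Gressman, \emph{Uniform sublevel Radon-like inequalities}, arXiv preprint, October 2010.
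\bibitem{Gtest} P. T. Gressman, \emph{Testing conditions for multilinear Radon-Brascamp-Lieb inequalities}, arXiv:2201.12201.
\bibitem{Gform} P. T. Gressman, \emph{Generalized sublevel estimates for form-valued functions and related results for Radon-like transforms}, arXiv:2407.18860.
\bibitem{ms} A. Morgan and A. Sommese, \emph{A homotopy for solving general polynomial systems that respects $m$-homogeneous structures}, Appl. Math. Comput. 24 (1987), 101--113.
\bibitem{oberlin} D. M. Oberlin, \emph{Convolution with measures on hypersurfaces}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 517--526.
\bibitem{pp} G. Paouris and P. Pivovarov, \emph{A probabilistic take on isoperimetric-type inequalities}, Adv. Math. 230 (2012), 1402--1422.
\bibitem{pss} D. H. Phong, E. M. Stein, and J. Sturm, \emph{Multilinear level set operators, oscillatory integral operators, and Newton polyhedra}, Math. Ann. 319 (2001), 573--596.
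\bibitem{san} L. A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.
\bibitem{sch} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.
\end{thebibliography}

\end{document}
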